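\documentclass{amsart}
\usepackage{amssymb,mathtools,array,geometry,hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{prob}[introthm]{Problem}
\newtheorem{introprop}[introthm]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{introdef}[introthm]{Definition}
\newtheorem{introex}[introthm]{Example}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dP}{\mathrm{dP}}
\newcommand{\CB}{\mathrm{CB}}

\title{Gizatullin's Problem for quartic surfaces without smooth rational curves}
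\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every Picard rank, which isomorphisms between smooth quartic surfaces without smooth rational curves are restrictions of Cremona transformations of $\PP^3$. They are those for which the two hyperplane classes are related by a sequence of moves in the Picard lattice, taken from an explicit finite list.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the following question.

\begin{prob}[Gizatullin]\label{G}
Which automorphisms of a smooth quartic surface $S\subset\PP^3$ are induced by Cremona transformations of $\PP^3$?
\end{prob}

\noindent
In other words, one asks for the image in $\Aut(S)$ of the group $\Bir(\PP^3;S)$ of Cremona transformations stabilizing $S$. Oguiso showed that, for $\Aut(S)$ infinite, this image can be trivial \cite{Og1} and can be everything \cite{Og2}. He also studied the companion question for isomorphisms between two quartics \cite{Og3}. In Picard rank $2$, Paiva and Quedo bounded the discriminant of the quartics stabilized by a nonlinear Cremona transformation \cite{PQ}. Araujo, Paiva and Zikas then solved Problem~\ref{G} for general quartics of Picard rank $2$, and raised the prospect of a classification in higher rank \cite{APZ}. Artebani, Garbagnati and Paiva have extended the rank $2$ analysis to other Fano threefolds, and have constructed induced involutions in arbitrary rank \cite{AGP}.

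Our aim is to solve Problem~\ref{G} for all quartics that contain no smooth rational curve, with no assumption on the Picard rank or on the periods. For these surfaces the ample cone is the whole positive cone, so $\Aut(S)$ is as large as possible: its image has finite index in $O(\Pic(S))$. They include all quartics of Picard rank $2$ with infinite automorphism group.

The answer is given by a graph built from $\Pic(S)$. An \emph{elliptic class} is a primitive effective class of square $0$. If $D_1,D_2$ span a nondegenerate plane, then $\sigma_{D_1,D_2}$ denotes the involution of $\Pic(S)_\QQ$ that is $+1$ on this plane and $-1$ on its orthogonal complement.

\begin{introdef}\label{graph}
The vertices of the graph $\Gamma(S)$ are the ample classes $H$ with $H^2\in\{4,6,10,22\}$, and the pairs of classes $(H,A)$ with $H$ ample, $H^2=2$ and $H\cdot A=8$. Its edges are the following.
\begin{enumerate}
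\item[(M1)] Let $H$ and $A$ be ample classes with invariants as in Table~\ref{T1}. Join $H$ to $H'=mA-H$. Here a class of square $2$ stands for the pair that it forms with $A$.
\item[(M2)] Join $(H,A)$ to $(H,A')$ if $A-A'\in2\Pic(S)+\ZZ H$.
\item[(M3)] Let $F$ be an elliptic class with $H\cdot F=H'\cdot F=2n$ and $H+H'\in n\Pic(S)+\ZZ F$. If $H^2=H'^2=4$ and $n\in\{2,3\}$, join $H$ to $H'$. If $H^2=H'^2=2$ and $n=2$, join $(H,2H+F)$ to $(H',2H'+F)$.
\item[(M4)] Let $H^2=4$, and let $F_1,F_2$ be elliptic classes with $F_1\cdot F_2=2$ and $H\cdot F_1=4$. Join $H$ to $\sigma_{F_2,N}(H)$, where $N=H+F_2+(2-\frac12H\cdot F_2)F_1$.
\end{enumerate}
\end{introdef}

\begin{table}[ht]
\[
\def\arraystretch{1.1}
\begin{array}{|c|c|l|}
\hline
H^2&H'^2&(A^2,\ H\cdot A,\ m)\\ \hline
4&4&(20,10,1),\ (8,8,2),\ (4,6,3),\ (4,8,4),\ (2,6,6),\ (2,8,8)\\
4&6&(24,11,1)\\
4&10&(6,8,3)\\
4&22&(8,9,3)\\
4&2&(18,10,1)\\ \hline
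6&6&(10,10,2),\ (6,9,3),\ (4,8,4),\ (2,6,6)\\
6&22&(6,10,4)\\
6&2&(20,12,1)\\ \hline
10&10&(8,12,3),\ (4,10,5),\ (2,8,8),\ (2,10,10)\\
10&2&(10,12,2)\\ \hline
22&22&(2,10,10),\ (2,11,11),\ (2,12,12)\\
22&2&(4,12,5)\\ \hline
2&2&(16,8,1),\ (8,8,2),\ (2,8,8)\\ \hline
\end{array}
\]
\caption{The moves (M1).}\label{T1}
\end{table}

Our main result is the following.

\begin{introthm}\label{main}
Let $S,S'\subset\PP^3$ be smooth quartic surfaces over $\CC$ that contain no smooth rational curve, with hyperplane classes $H_S$ and $H_{S'}$. An isomorphism $g\colon S\to S'$ is the restriction of a Cremona transformation of $\PP^3$ if and only if $H_S$ and $g^*H_{S'}$ lie in the same connected component of $\Gamma(S)$.

In particular, the image of $\Bir(\PP^3;S)\to\Aut(S)$ is the stabilizer of the component of $H_S$.
\end{introthm}

Let us describe the proof. As in \cite{ACM,APZ}, we factor Cremona transformations into volume preserving Sarkisov links. In Picard rank $2$, the obstruction of \cite{APZ} comes from the first link alone. In higher rank we have to follow the factorization to its end, and so we must determine all the Mori fiber spaces that it can visit. We write $Q$, $V_5$ and $V_{22}$ for Fano threefolds of Picard rank one with the index and degree of the quadric, of the quintic del Pezzo threefold, and of the prime Fano threefold of genus $12$.

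\begin{introprop}\label{models}
Let $S$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item If $(\PP^3,S)$ admits a volume preserving Sarkisov link, in particular if $\Bir(\PP^3;S)$ has a nonlinear element, then the intersection form on $\Pic(S)$ has rank at most one modulo $2$, $5$ or $7$.
\item Let $(X,D)$ be a Mori fibered Calabi--Yau pair that is volume preserving equivalent to $(\PP^3,S)$. Then $X$ is Gorenstein, and it is $\PP^3$, $Q$, $V_5$ or $V_{22}$, a del Pezzo fibration of degree $4$, $5$, $6$ or $8$, a conic bundle over $\PP^2$ with quartic discriminant, or a conic bundle over $\PP^1\times\PP^1$.
\end{enumerate}
\end{introprop}

The vertices of $\Gamma(S)$ record the four Fano threefolds and the conic bundles over $\PP^2$. The main point is that the classes attached to such a model determine which links start from it and where they end, however special the model is. Thus paths in $\Gamma(S)$ lift to birational maps. The moves (M1) are links over a point, and the moves (M2) are elementary transformations of conic bundles. All passages through fibrations over $\PP^1$ reduce to (M3) and (M4).

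For smooth threefolds, links over a point have been studied extensively \cite{BL,CM13,JPR,Sch,Tak}, and we make no claim of novelty for the individual links. Here singular threefolds cannot be avoided, and numerically possible links must be decided for every model, so we derive what we need directly.

\begin{introex}[$\rho=2$]
Let $\Pic(S)=\ZZ H\oplus\ZZ C$, where $H=H_S$ and $C$ is a curve of genus $4$ and degree $8$. The move (M1) with $A=4H-C$ leads to the class $H'=3A-H$ of square $10$. A second move, with the ample class $2H'-A$, leads to the class $43H-12C$ of square $4$. This is the transformation through $V_5$ found in \cite{APZ} for discriminant $40$.
\end{introex}

\begin{introex}[$\rho\le10$]
Let $\Pic(S)=\ZZ H\oplus M(-7)$ be an orthogonal sum, with $H=H_S$ and $M$ even and positive definite. Such quartics exist whenever $M$ has rank at most $9$ \cite{Mor,SD}. There is no class of square $-2$, as one sees modulo $7$. A rank $2$ sublattice containing $H$ has discriminant $56$ or at least $112$. So the only edges at $H$ are the moves (M1) with $A=2H+\alpha$, where $\alpha\in M$ has norm $2$. Such an edge joins $H$ to its image under the involution $\iota_\alpha$ of the double cover $S\to\PP^2$ given by $|A|$. Hence the automorphisms induced by Cremona transformations are generated by the $\iota_\alpha$ and the linear automorphisms.
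\end{introex}

\begin{introex}[$\rho=9$]
A very general quartic invariant under $\operatorname{diag}(1,1,-1,-1)$ has Picard lattice $\ZZ H\oplus E_8(-2)$ \cite{vGS}. Up to scaling, this is the hyperbolic root lattice $T_{2,4,5}$. By \cite[Corollary 5.10]{Kac}, the isometries preserving the positive cone are generated by $W(E_8)$ and the reflection in $H+u$, where $u\in E_8$ has norm $4$. The group $W(E_8)$ fixes $H$, and the reflection sends $H$ to $3H+2u$. The latter is a move (M3) with $F=H+\alpha$, where $\alpha$ is a root of $E_8$ with $(u,\alpha)=2$. Therefore \emph{every} automorphism of $S$ is induced by a Cremona transformation. Here $\Aut(S)$ is, up to finite groups, an arithmetic lattice in $O(1,8)$.
\end{introex}

We do not treat quartics that contain smooth rational curves. For them, antiflips and non-Gorenstein Fano threefolds enter the Sarkisov program.

Section~\ref{S1} contains the arithmetic of the Picard lattice. In Section~\ref{S2} we classify the Sarkisov links. In Section~\ref{S3} we prove Theorem~\ref{main} and Proposition~\ref{models}.

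\medskip
\paragraph{\textbf{Notation \& Conventions}}
We work over $\CC$, and curves are irreducible and reduced. From now on $S$ is a smooth quartic without smooth rational curves. Unless stated otherwise, products of divisor classes are taken on $S$. We put $\disc(D_1,D_2)=(D_1\cdot D_2)^2-D_1^2D_2^2$. A \emph{root} is a class of square $-2$, and $D\equiv D'\pmod F$ means $D-D'\in\ZZ F$.

\section{K3 surfaces without smooth rational curves}\label{S1}

\subsection{Curves and elliptic pencils}

Our assumption says that $\Pic(S)$ has no roots. We use the following consequences freely; see \cite{SD}. No curve on $S$ has negative square. A nonzero class $D$ is effective if and only if $D^2\ge0$ and $D\cdot H_S>0$, and it is ample if moreover $D^2>0$. Ample classes and elliptic classes are base point free and contain smooth curves. An elliptic class defines a pencil with integral fibers. An ample class of square $4$ is very ample if and only if it has degree $2$ on no elliptic class.

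For an elliptic class $F$, let $t(F)$ be the positive generator of $F\cdot\Pic(S)$.

\begin{lem}\label{ell}
We have $t(F)\ge2$. If $t(F)=2$, then all squares in $\Pic(S)$ are divisible by $4$, and so all products are even.
\end{lem}

\begin{proof}
We have $(D+yF)^2=D^2+2yD\cdot F$. As there are no roots, $D\cdot F\ne1$, and $D\cdot F=2$ implies $4\mid D^2$. If $t(F)=2$, we thus find an elliptic class $F_2$ with $F\cdot F_2=2$. Then $t(F_2)=2$ too, so $\ZZ F\oplus\ZZ F_2$ is an orthogonal direct summand. For $v$ in its complement, $v^2=(F_2+v)^2$ is divisible by $4$.
\end{proof}

If $t(F)=2$ for some $F$, we call $S$ a \emph{double quadric}, since it is then a double cover of $\PP^1\times\PP^1$. This is the case in (M4). There $N$ is integral, $N\cdot F_2=4$, and
\[
D+\sigma_{F_1,F_2}(D)=(D\cdot F_2)F_1+(D\cdot F_1)F_2,\qquad
D+\sigma_{F_2,N}(D)=xN+\tfrac14(2D\cdot N-xN^2)F_2,
\]
with $x=\frac12D\cdot F_2$. So both involutions preserve $\Pic(S)$ and the positive cone, and they act on $\Gamma(S)$.

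\subsection{The primes $2$, $5$ and $7$}

Put $\mathcal R=\{16,20,25,28,32,36,40,48,49,56\}$, and consider the condition
\begin{equation}\tag{P}\label{P}
\text{there is $p\in\{2,5,7\}$ dividing $\disc(D_1,D_2)$ for all $D_1,D_2\in\Pic(S)$.}
\end{equation}
Equivalently, the form has rank at most one modulo $p$. For $p=2$ this means that all products are even. For odd $p$ it implies that every $D^2$ is a square modulo $p$, since $4D^2\equiv(D\cdot H_S)^2$.

\begin{prop}\label{primes}
If $\disc(H_S,D)\in\mathcal R$ for some class $D$, then \eqref{P} holds.
\end{prop}

\begin{proof}
Suppose not. If $\rho(S)=2$, then $\Pic(S)$ has discriminant $1$ or $9$. It then contains an isotropic class $F$ with $H_S\cdot F=1$ or $3$, and $H_S-3F$ or $H_S-F$ is a root.

Let $\rho(S)\ge3$. The form has rank at least $2$ modulo every prime $q\ne3$. So $\Pic(S)\otimes\ZZ_q$ splits off a unimodular plane, which is even if $q=2$. This plane represents $2u$ for every unit $u$. Hence $\Pic(S)\otimes\ZZ_q$ represents $-2$, and all units are spinor norms of its rotations. At $q=3$, a multiple of $H_S$ has square $-2$, because $-\frac12$ is a square in $\ZZ_3$. By \cite[102:5]{OM}, some lattice in the genus of $\Pic(S)$ has a root.

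After multiplication by a rational number, any id\`ele is a unit at every prime. After a change of sign it is also a square at $3$. So the genus is a single spinor genus \cite[102:7]{OM}, and by Eichler's theorem a single class \cite[104:5]{OM}. Thus $\Pic(S)$ has a root, a contradiction.
\end{proof}

\begin{lem}\label{normalize}
Assume \eqref{P}. Let $F$ be an elliptic class and $n\in\{2,3\}$. Suppose that $H\cdot F=L\cdot F=2n$ and $H+L\in n\Pic(S)+\ZZ F$. Then the unique $H'\in L+\QQ F$ with $H'^2=H^2$ lies in $L+\ZZ F$.
\end{lem}

\begin{proof}
We may assume $L=nD-H$, so that $D\cdot F=4$. If $n=2$, then $\disc(H,F)=16$, so $p=2$ and $D\cdot H$ is even. If $n=3$, then $t(F)=2$ and Lemma~\ref{ell} applies. In both cases $4n$ divides $L^2-H^2$. Adding $F$ to $L$ changes its square by $4n$.
\end{proof}

\section{Volume preserving Sarkisov links}\label{S2}

\subsection{Models}

A birational map between Calabi--Yau pairs is \emph{volume preserving} if it preserves all discrepancies. We use two general results. A Cremona transformation restricting to an isomorphism of smooth quartics $S\to S'$ is volume preserving for $(\PP^3,S)$ and $(\PP^3,S')$ \cite[Proposition 2.6]{ACM}. A volume preserving map between Mori fibered Calabi--Yau pairs is a composition of Sarkisov links all of whose steps are volume preserving \cite{CK}. We call the latter simply \emph{links}.

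\begin{defi}
A \emph{model} is a rational projective threefold $X$ with terminal $\QQ$-factorial singularities, together with an embedding of $S$ in its smooth locus as an anticanonical divisor. We put $A_X=-K_X|_S$.
\end{defi}

A model is Gorenstein, with isolated hypersurface singularities. We recall from \cite{Cut} the structure of such threefolds. They are factorial and have no flipping contractions. A $K$-negative extremal contraction of a divisor to a curve is the blowup of a local complete intersection curve in the smooth locus. A $K$-negative extremal contraction onto a surface is a conic bundle over a smooth base.

\begin{lem}\label{stable}
In a link starting from a model, all threefolds are models and all maps restrict to the identity of $S$. The small maps are flops of curves disjoint from $S$. Each divisorial contraction $Z\to X$ is the blowup of a curve $C\subset S$, and $A_Z=A_X-C$.
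\end{lem}

\begin{proof}
We follow the link one step at a time. Let $Z\to X$ be a divisorial extraction from a model. The pair $(X,S)$ is canonical, so the exceptional divisor has discrepancy $0$, and its center is a curve $C\subset S$; compare \cite[Proposition 3.1]{ACM}. Generically along $C$, the extraction is the blowup. Locally $S=\{s=0\}$ and $C=\{s=f(x,y)=0\}$, so the blowup of $C$ is $\{us=vf\}$. It is normal with irreducible exceptional divisor, and hence it equals $Z$. The strict transform $\{v=0\}$ of $S$ is isomorphic to $S$ and lies in the smooth locus.

A morphism that is birational on $S$ contracts no curve of $S$. So a curve $\gamma$ contracted by a small contraction satisfies $-K\cdot\gamma=S\cdot\gamma\ge0$. As there are no flips, $\gamma$ is $K$-trivial and disjoint from $S$.

Finally, let $Z\to X$ be a divisorial contraction of a model, with exceptional divisor $E$. We have $E\ne S$, since otherwise the terminal pair $(X,0)$ would have a divisor of discrepancy $-1$. As $S$ is relatively ample, it meets $E$, and $E\cap S$ is not contracted. So $E$ is a $\PP^1$-bundle over a curve in the smooth locus of $X$. The surface $S$ meets each fiber transversally in one point, and therefore embeds in $X$.
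\end{proof}

Let $X\to W$ be a Mori fibered model. There are three cases.
\begin{itemize}
\item $X$ is Fano. Then $\Pic(X)=\ZZ H$ and $A_X=iH$. By \cite{Nam,JR}, $X$ has a smoothing with the same Picard group, index and degree. By the smooth classification \cite{IP}, either $(i,H^2)=(4,4)$ or $(3,6)$; or $i=2$ and $H^2\le10$; or $i=1$, $H^2\le22$ and $H^2\ne20$. If $i=4$, then $X\cong\PP^3$.
\item $W=\PP^1$. A fiber restricts to an elliptic class $F$, and the generic fiber is a del Pezzo surface of degree $k=A_X\cdot F\ne7$. We have $\Pic(X)=\ZZ L\oplus\ZZ F$ and $A_X\equiv jL\pmod F$, where $j=1$ for $k\le6$, $j=2$ for $k=8$, and $j=3$ for $k=9$. For $k=8$ we speak of a \emph{quadric bundle}.
\item $W$ is a surface. Then $S\to W$ is a finite double cover, so $W$ has no negative curves, and $W=\PP^2$ or $\PP^1\times\PP^1$. If $W=\PP^2$ and $H$ is the pullback of a line, then $H^2=2$, and $\Pic(X)=\ZZ H\oplus\ZZ K_X$ unless $X$ is a $\PP^1$-bundle.
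\end{itemize}

A link from $X\to W$ is the two-ray game of a morphism $Z\to T$ of relative Picard rank $2$. Either $Z$ is the blowup of a curve of $S$ and $T=W$, or $Z=X$ and $W\to T$ is a contraction of relative Picard rank one. We speak of a link \emph{over $T$}. The use of ampleness on $S$ in the next criterion comes from \cite{APZ}; see also \cite{AGP}.

\begin{lem}\label{exists}
Such a morphism $Z\to T$ defines a link if and only if
\begin{enumerate}
\item $A_Z$ is ample over $T$, and
\item only finitely many curves in the fibers of $Z\to T$ are disjoint from $S$.
\end{enumerate}
Given \textup{(1)}, condition \textup{(2)} holds if $\Pic(Z)\to\Pic(S)$ is injective. The converse is true when $T$ is a point.
\end{lem}

\begin{proof}
In a link, one extremal ray of $Z/T$ is $K$-negative, and the other is $K$-negative or flopping by Lemma~\ref{stable}. This gives (1) and (2). Conversely, (1) implies that $-K_Z=S$ is nef and big over $T$, and that the $K$-trivial curves over $T$ are those disjoint from $S$. So (2) says that the relative anticanonical morphism $\psi$ is small. After at most one flop we reach a $K$-negative ray, whose contraction completes the link. It does not contract the relatively nef divisor $S$, and all steps are volume preserving because $K+S\sim0$.

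A $\psi$-exceptional divisor restricts trivially to $S$, so injectivity implies (2). Now let $T$ be a point, let $\psi$ be small, and let $D|_S\sim0$. For $n\gg0$ we have $H^2(Z,nS-D)=0$, and dually $H^1(Z,D-nS)=0$. As $H^1(S,-nA_Z)=0$ for all $n\ge1$, descending induction gives $H^1(Z,D-S)=0$. Thus $D$ is equivalent to an effective divisor disjoint from $S$, which must be zero.
\end{proof}

\subsection{The virtual Euler number}

For a model $X$, put $\eps(X)=\chi_{\rm top}(X)-\sum_x\mu(X,x)$, where $\mu$ is the Milnor number.

\begin{lem}\label{euler}\leavevmode
\begin{enumerate}
\item Flops preserve $\eps$, and blowing up a curve $C\subset S$ decreases it by $C^2$.
\item We have $\eps=4$ for $\PP^3$, $Q$, $V_5$ and $V_{22}$. For Fano models of index one and degree $12$, $14$, $16$, we have $\eps=-10$, $-6$, $-2$.
\item For a conic bundle over $\PP^2$, the discriminant has degree $\delta=12-H\cdot A_X$, and $\eps=6-\delta(\delta-3)$.
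\item For a quadric bundle, $A_X^2=16+4\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
The two sides of a flop are analytically isomorphic near their exceptional curves \cite[Theorem 2.4]{Kol}. The blowup of $C$ adds $\chi_{\rm top}(C)$ to the Euler number, and it creates singularities $us=f(x,y)$ with the Milnor numbers of $C$. Since $\chi_{\rm top}(C)-\sum\mu(C,x)=-C^2$, we get (1). For Fano models, $\eps$ is the Euler number of a smoothing, and (2) follows from \cite{IP}.

A conic bundle is a hypersurface in a $\PP^2$-bundle. The fibers of a quadric bundle are integral, and $L$ has degree $2$ and at least $4$ sections on each of them. So they are embedded by $L$ as quadrics \cite{Fuj}, and $X$ is a hypersurface in a $\PP^3$-bundle. For a hypersurface with isolated singularities, $\eps$ is the third Chern number of the virtual tangent bundle \cite{Par}. Hence the formulas of the smooth case remain valid. These are (3) and, for a quadric bundle with discriminant of degree $\delta$, the formulas $\eps=8-\delta$ and $-K_X^3=48-4\delta$.
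\end{proof}

\subsection{Links over a point}

Consider a link over a point. We regard $\Lambda=\Pic(Z)$ as a sublattice of $\Pic(S)$, write $r$ for its discriminant, and put $A=A_Z$. The two extremal rays of the movable cone of $Z$ are pulled back from the two ends of the link, and they lie on opposite sides of the line $\RR A$. The classes $D$ on the far side with $\Lambda=\ZZ A\oplus\ZZ D$ form a coset of $\ZZ A$, provided that $A$ is primitive in $\Lambda$. Let $B$ be the effective class in this coset for which $B-A$ is not effective.

\begin{lem}\label{otherend}
If $A^2=2$, then the two ends are isomorphic, and their classes are exchanged by $D\mapsto(D\cdot A)A-D$. Suppose that $A^2\ge4$, that $A$ is primitive in $\Lambda$, that $r\ge12$ and that $\eps(Z)\ne6$. Then the far end is one of the following:
\begin{enumerate}
\item[(a)] a quadric bundle, and $r=16$;
\item[(b)] a del Pezzo fibration with fiber $B$ and degree $A\cdot B\le6$;
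\item[(c)] a conic bundle over $\PP^2$, with $B$ the pullback of a line;
\item[(d)] a Fano model of index $i\ge2$ with generator $B$, and $iB-A$ is effective;
\item[(e)] a Fano model of index one with generator $A+B$.
\end{enumerate}
\end{lem}

\begin{proof}
As $H^1(Z,\OO_Z)=0$, the system $|-K_Z|$ cuts out $|A|$ on $S$, and so it is base point free. If $A^2=2$, the anticanonical model is a double cover of $\PP^3$. Its involution acts on $\Lambda$ by the stated formula and preserves the movable cone, so it exchanges the ends.

In the second situation, $\PP^2$-bundles are excluded by $r\neq9$, and $\PP^1$-bundles by $\eps\ne6$. So, apart from (a), the generator $H'$ pulled back from the far end is $B+nA$ for some $n\ge0$. From $(A\cdot B)^2\ge r$ we get $A\cdot B\ge4$. Hence $(B+A)^2>10$ and $(B+2A)^2>22$. Thus $n=0$, except for a Fano end of index one. In that case the class $H'-A$ of the center is effective, and $n=1$.
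\end{proof}

In one case neither the lattice nor $\eps$ decides between (c) and (e). For ambiguities of this kind in the smooth classification, see \cite[Section 2]{CM24}. We resolve it by counting double points.

\begin{lem}\label{56}
Suppose that $A^2=4$, $B_1^2=2$, $A\cdot B_1=8$ and $B_2=4A-B_1$. Let $Z_1$ and $Z_2$ be the two sides of the flop. Assume that each $Z_i$ is either a conic bundle over $\PP^2$ with $B_i$ the pullback of a line, or a blowup of $V_{22}$ with exceptional divisor $B_i$. Then one side is a conic bundle and the other is a blowup.
\end{lem}

\begin{proof}
Suppose that both sides are of the same kind. The number $h^0(Z_2,B_2)=\chi(Z_2,B_2)$ is $3$ for a conic bundle and $1$ for a blowup. If both sides are blowups, replace the center of the first by a general curve in its linear system on $S$. We still get a link, by Lemma~\ref{exists}. By Lemma~\ref{otherend} its far end is of type (c) or (e), and (c) is excluded by semicontinuity of $h^0(B_2)$. So in both cases there is a smooth surface $Y\in|B_1|$: a ruled surface over a curve of genus $2$, or the preimage of a general line.

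As $B_1^2=2$, the surface $S$ is not a double quadric, so $A$ is very ample. Hence the anticanonical model of $Z_1$ is a quartic threefold; let $\psi\colon Z_1\to\PP^4$ be the anticanonical morphism. The flopping curves are rational and finite in number, so none lies in $Y$. Thus $f=\psi|_Y$ is finite, and it is an embedding over the complement of a finite set.

If $Z_1$ is a conic bundle, then $\psi$ embeds every conic, because $A$ separates the scheme of length $2$ that $S$ cuts on it. So the fibers $\Phi$ of $\psi$ embed in $\PP^2$. They satisfy $H^1(\OO_\Phi)=0$, and hence their one-dimensional parts have degree at most $2$. In this case, therefore, all fibers of $f$ have length at most $2$. If $Z_1$ is a blowup, then $f$ embeds the rulings. In both cases $df$ has rank at least one everywhere.

Let $\ell$ be the length of $\mathcal Q=\operatorname{coker}(\OO_{\PP^4}\to f_*\OO_Y)\cong R^1\psi_*\OO_{Z_1}(-B_1)$. For $n\gg0$ we have $\chi(Z_1,nA-B_1)=h^0(nA-B_1)-\ell$, while $nA-B_1$ is nef on $Z_2$ and has no higher cohomology there. So
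\[
\ell=\chi(Z_2,nA-B_1)-\chi(Z_1,nA-B_1).
\]
Restriction to $S$ shows that the right side does not depend on $n$. For $n=1,2,3,4$ we have $\chi(S,nA-B_1)=-3,-5,-3,3$. Taking $n=4$ gives $\ell=\chi(Z_2,B_2)+\chi(\OO_Y)+7$. Thus $\ell=11$ for two conic bundles, and $\ell=7$ for two blowups.

Let $\Sigma\subset Y^{[2]}$ parametrize the subschemes of length $2$ in the fibers of $f$. It is finite and locally defined by four equations. By the double point formula \cite[Theorem 9.3]{Ful},
\[
2\operatorname{length}\Sigma=d^2-10d-5A|_Y\cdot K_Y-2K_Y^2+12\chi(\OO_Y),
\]
with products taken on $Y$. Here $d=(A|_Y)^2=8$ and $A|_Y\cdot K_Y=-6$, while $(K_Y^2,\chi(\OO_Y))$ is $(4,1)$ or $(-8,-1)$. In both cases $\Sigma$ has length $9$.

Perturb $f$ generically over a small ball around each point of the support of $\mathcal Q$. By conservation of number we obtain $9$ transverse double points in total, each with cokernel of length one. Semicontinuity gives $\ell\ge9$, which excludes two blowups. If all fibers of $f$ have length at most $2$, then $\mathcal Q$ is locally cyclic. Its scheme-theoretic support is then the locus over which $f$ is flat of degree $2$, which is $\Sigma$. So $\ell=9$, and this excludes two conic bundles.
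\end{proof}

\begin{defi}
A Fano model $\PP^3$, $Q$, $V_5$ or $V_{22}$ with ample generator $H$ \emph{realizes} the vertex $H$ of $\Gamma(S)$. A conic bundle $X\to\PP^2$ with $H\cdot A_X=8$ realizes the vertex $(H,A_X)$. Such a conic bundle has $\eps=2$, and we denote it by $\CB$.
\end{defi}

\begin{prop}\label{point}
If there is a link from $(\PP^3,S)$, then \eqref{P} holds. Assume \eqref{P}, and let $X$ realize a vertex $H$ or $(H,A_X)$.
\begin{enumerate}
\item Every link over a point from $X$ appears in Table~\ref{T2}. If its far end is not a del Pezzo fibration, then it realizes the vertex obtained by the move \textup{(M1)} with the class $A$.
\item Every ample class $A$ with invariants as in Table~\ref{T2} comes from a link starting at $X$. For a conic bundle it is understood that $A=A_X$.
\end{enumerate}
\end{prop}

\begin{table}[ht]
\[
\begin{array}[t]{|c|ccc|cc|c|}
\hline
H^2&r&a&e&A\cdot B&B^2&\text{end}\\ \hline
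4&16&32&12&20&12&\dP_8\\
&16&12&8&4&0&\dP_4\\
&20&20&10&10&4&\PP^3\\
&20&4&6&6&4&\PP^3\\
&25&24&11&13&6&Q\\
&25&14&9&5&0&\dP_5\\
&25&6&7&5&0&\dP_5\\
&28&18&10&8&2&\CB\\
&28&2&6&&&\PP^3\\
&32&8&8&8&4&\PP^3\\
&36&16&10&6&0&\dP_6\\
&40&6&8&10&10&V_5\\
&48&4&8&8&4&\PP^3\\
&49&8&9&7&0&V_{22}\\
&56&2&8&&&\PP^3\\ \hline
2&16&24&8&16&10&\dP_8\\
&24&20&8&12&6&Q\\
&28&18&8&10&4&\PP^3\\
&32&16&8&8&2&\CB\\
&36&14&8&6&0&\dP_6\\
&44&10&8&12&10&V_5\\
&48&8&8&8&2&\CB\\
&56&4&8&8&2&V_{22}\\
&60&2&8&&&\CB\\ \hline
\end{array}
\quad
\begin{array}[t]{|c|ccc|cc|c|}
\hline
H^2&r&a&e&A\cdot B&B^2&\text{end}\\ \hline
6&24&20&12&8&2&\CB\\
&24&2&6&&&Q\\
&25&24&13&11&4&\PP^3\\
&25&16&11&5&0&\dP_5\\
&25&4&7&5&0&\dP_5\\
&36&18&12&6&0&\dP_6\\
&40&10&10&10&6&Q\\
&40&4&8&8&6&Q\\
&45&6&9&9&6&Q\\
&64&6&10&8&0&V_{22}\\ \hline
10&25&20&15&5&0&\dP_5\\
&40&6&10&8&4&\PP^3\\
&44&10&12&8&2&\CB\\
&44&2&8&&&V_5\\
&60&4&10&10&10&V_5\\
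&64&8&12&12&10&V_5\\
&80&2&10&&&V_5\\ \hline
22&49&8&15&9&4&\PP^3\\
&56&4&12&8&2&\CB\\
&56&2&10&&&V_{22}\\
&64&6&14&10&6&Q\\
&77&2&11&&&V_{22}\\
&100&2&12&&&V_{22}\\ \hline
\end{array}
\]
\caption{Links over a point. Here $a=A^2$, $e=H\cdot A$, and $\dP_k$ is a del Pezzo fibration of degree $k$.}\label{T2}
\end{table}

\begin{proof}
\emph{The lattices.} We have $\Lambda=\ZZ H\oplus\ZZ A$. Put $b=H^2$, so that $r=e^2-ab$ with $a\ge2$ even. If $X$ is Fano of index $i$, then $C=iH-A$ is effective of degree $d=ib-e>0$, and $r=d^2-bC^2$. Hence
\[
0<r\le\min\{(ib-e)^2,\ e^2-2b\},\qquad r\equiv e^2 \pmod{2b}.
\]
If $X$ is a conic bundle, then $r=64-2a>0$. For $b=6,10$, condition \eqref{P} forces $p\in\{2,5\}$, and for $b=22$ it forces $p\in\{2,7\}$. In these cases we keep only the values of $r$ divisible by such a prime. For $b=4$ we do not use \eqref{P}.

If $ry^2-2b=x^2$ with integers $x,y$, then $x\equiv\pm ey\pmod b$, and so $\Lambda$ has a root. This removes the following values of $r$, where a subscript gives $y$ when $y\ne1$:
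\[
\begin{array}{ll}
b=4:\ \ 1_3,\,8,\,9,\,12,\,17,\,24,\,33,\,41_3;\quad & b=6:\ \ 4_2,\,12,\,16,\,28,\,52_2;\\
b=10:\ \ 4_3,\,5_2,\,20,\,24,\,36; & b=22:\ \ 4_6,\,12_2,\,16_3,\,20_2,\,36_2;\\
b=2:\ \ 4,\,8,\,20,\,40,\,52_5.
\end{array}
\]
The case $(b,r)=(4,4)$ contradicts the very ampleness of $H$. So $r\in\mathcal R$ when $b=4$, and the first assertion follows from Proposition~\ref{primes}. What remains is Table~\ref{T2} and the cases $(b,r)=(2,12)$ and $(10,16)$.

We may apply Lemma~\ref{otherend}, since $\eps(Z)\le4$; the class $B$ is the first effective class of the form $mA-H$. If $(b,r)=(2,12)$, then $B=A-H$ has square $12$, and no far end is possible. If $(b,r)=(10,16)$, then $\Lambda$ contains an effective isotropic class $F$ with $H\cdot F=4$. It is primitive because $r=4$ has been excluded. By Lemma~\ref{exists}, the blowup of a curve in $|F|$ gives a link. It has $A=2H-F$, $B=H-F$, $B^2=2$, $A\cdot B=8$ and $\eps=4$. Case (a) fails because the far isotropic class $4H-5F$ has degree $24$ on $A$, and (c) would give $\eps=2$. Case (d) fails because $2B-A=-F$, and (e) fails because $A^2>22$. This is a contradiction.

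\emph{The far ends.} The rows with $a=2$ follow from Lemma~\ref{otherend}. We label the other rows by $(b;a,e)$. In each of them with $B^2\in\{2,4,6\}$ we have $(2B-A)^2<0$, so there is no end of index $2$. The number $(A+B)^2$ is the degree of a Fano threefold of index one only in the following six rows.
\begin{itemize}
\item In $(4;6,7)$ and $(6;4,7)$, case (e) would give $\eps(Z)=-2$ and $-6$. The near end gives $\eps(Z)=-10$ and $-12$. So we are in case (b).
\item In $(4;8,9)$ and $(6;6,10)$ we have $B^2=0$ and $A\cdot B>6$. So we are in case (e).
\item In $(22;4,12)$ and $(2;4,8)$ we apply Lemma~\ref{56}.
\end{itemize}
There are three rows with $r=16$. In $(4;12,8)$ the far isotropic class is $B$, of degree $4$, so (a) is excluded. In $(4;32,12)$ only (a) is possible. In $(2;24,8)$ an end $V_5$ would give $\eps(Z)=4$ instead of $2$, so (a) holds. In these last two rows the fiber class is $A-2H$. In all the remaining rows, $B^2$ determines the end. Comparing with Table~\ref{T1} gives (1).

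\emph{Existence.} By Lemma~\ref{exists}, it suffices to show, for $X$ Fano, that the effective class $C=iH-A$ contains a curve. This is clear unless $C=nC_0$ with $C_0$ elliptic and $n\ge2$. In that case $iH-C_0$ is also ample, so the enumeration above applies to both $C$ and $C_0$. The degrees of the isotropic centers in Table~\ref{T2} are $\{4,5,6,7\}$, $\{5,6,8\}$, $\{5,8\}$ and $\{7,8,10\}$ for $b=4,6,10,22$. No element of one of these sets divides another, so this case does not occur.
\end{proof}

The next two lemmas describe the way back from a del Pezzo fibration.

\begin{lem}\label{back1}
Let $X$ be a quadric bundle with $\Pic(X)=\ZZ H\oplus\ZZ F$, $A_X=2H+F$ and $H^2\in\{2,4\}$. Then $X$ has a link over a point. Its far end realizes $H$ if $H^2=4$, and $(H,A_X)$ if $H^2=2$.
\end{lem}

\begin{proof}
The link exists by Lemma~\ref{exists}. We have $A_X^2\in\{24,32\}$, $\eps\in\{2,4\}$ and $B=H$. The far isotropic class has degree $24$ or $16$ on $A_X$, and $2B-A_X=-F$. Now apply Lemma~\ref{otherend}.
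\end{proof}

\begin{lem}\label{back2}
Let $S$ be a double quadric, and let $X$ be a del Pezzo fibration with $4\mid\eps(X)$ and $\Pic(X)=\ZZ H\oplus\ZZ F$, where $H^2=4$ and $H\cdot F=2n\in\{4,6\}$. Write $A_X=jH+cF$. Then $c\le1$, and $X$ has a link over a point if and only if $c\ge0$. If $c=1$, its far end is $\PP^3$, realizing $H$. If $c=0$, it is a del Pezzo fibration with fiber $F'=nH-F$ and Picard group $\ZZ H\oplus\ZZ F'$, where $H\cdot F'=2n$.
\end{lem}

\begin{proof}
The class $A_X$ is ample if and only if $c\ge0$, and then the link exists. The effective classes of square at most $10$ in $\Pic(X)$ are $H$ and the multiples of $F$ and $F'$. So the far end is not a conic bundle. If it is a del Pezzo fibration, then $A_X\cdot F'=2nj+2n^2c\le9$, and $c=0$.

Suppose that it is Fano, of index $i$ and with generator $H'$. Both $H'^2$ and its virtual Euler number are divisible by $4$. Lemma~\ref{euler} excludes $H'^2=12,16$, so $H'=H$. Since $H$ and $A_X$ form a basis, $c=1$. The class $(i-j)H-F$ is effective, so $i\ge j+n\ge3$, and therefore $i=4$.
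\end{proof}

\subsection{Links over a curve or a surface}

\begin{lem}\label{conic}
Let $\pi\colon X\to W$ be a conic bundle, and let $\iota$ be the involution of $S\to W$. A link over $W$ that blows up $C$ ends with a conic bundle $X'\to W$ such that $A_{X'}=A_X-C+\iota C$. Every smooth curve $C\ne\iota C$ gives such a link.
\end{lem}

\begin{proof}
The base of the far end dominates $W$ birationally and has no negative curves, so it is $W$. The second exceptional divisor is then the strict transform $G$ of $\pi^{-1}(\pi(C))$. The two centers together make up the preimage of $\pi(C)$ in $S$, so the second center is $\iota C$. Conversely, if $C\ne\iota C$, then $G$ meets $S$, as does every other divisor of $Z$ that does not dominate $W$. So Lemma~\ref{exists} applies.
\end{proof}

A link over $\PP^1$ induces a Sarkisov link of surfaces over $\CC(\PP^1)$. We need the following part of Iskovskikh's classification \cite[Theorem 2.6]{Isk}. Blow up a point of degree $d$ on a del Pezzo surface of degree $k$ and Picard rank one, and suppose that this starts a link.
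\begin{itemize}
\item If $(k,d)=(4,2),(6,2),(6,4),(8,4)$ or $(8,6)$, the other contraction is again the blowup of a point of degree $d$ on a surface of degree $k$.
\item If $(k,d)=(8,2)$, the other contraction is the conic bundle given by the plane sections through the point. Every del Pezzo conic bundle of degree $6$ and Picard rank $2$ arises in this way.
\end{itemize}
Moreover, a del Pezzo conic bundle of degree $k\in\{2,4\}$ and Picard rank $2$, with fiber class $f$, has a second conic bundle structure with fiber class $-\frac4kK-f$.

\begin{prop}\label{curve}
Assume \eqref{P}. Let $X$ be a del Pezzo fibration of degree $k\in\{4,5,6,8\}$, with $\Pic(X)=\ZZ L\oplus\ZZ F$. Consider a link over $\PP^1$ that blows up $C$. Put $d=C\cdot F$, $N=A_X-C$ and $\sigma=\sigma_{F,N}$.
\begin{enumerate}
\item The pair $(k,d)$ is one of the six above. If $(k,d)\ne(8,4)$, then $S$ is a double quadric.
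\item If $(k,d)\ne(8,2)$, the far end $X'$ is a del Pezzo fibration of degree $k$, with $\Pic(X')=\ZZ L'\oplus\ZZ F$, where
\[
\begin{array}{c|ccccc}
(k,d)&(4,2)&(6,2)&(6,4)&(8,4)&(8,6)\\ \hline
L'&3L-4C&2L-3C&5L-6C&3L-2C&7L-4C.
\end{array}
\]
The second center is $C'=\sigma C+\nu F$ for some $\nu\in\QQ$, and $A_{X'}=\sigma A_X+\nu F$. If $k=8$, then $\nu=0$.
\item If $(k,d)=(8,2)$, the far end is a conic bundle over $\PP^1\times\PP^1$, with pencils $F$ and $F_2\equiv L-C\pmod F$. If $A_X=2H+cF$ with $H\equiv L\pmod F$ and $H^2=4$, then
\begin{equation}\label{k2}
N\equiv H+F_2\pmod F,\qquad N\cdot F_2=2c+2-\tfrac12C^2.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{exists}, $d<k$. If $d=0$, then $C$ is a fiber of $S\to\PP^1$, and the strict transform of the corresponding fiber of $X$ is disjoint from $S$. This contradicts the same lemma. Next, $t(F)\ge2$ divides both $d$ and $L\cdot F$, and $d\ne3$ by \eqref{P}, since $\disc(C,F)=d^2$. This proves (1).

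In (2), the two exceptional curves of the generic fiber have the same degree and self-intersection, so their sum is $-\frac{2d}{k-d}K$. Hence $C+C'\equiv\frac{2d}{k-d}N\pmod F$. As $A_{X'}=N+C'$, we get the formulas for $L'$, $C'$ and $A_{X'}$. If $k=8$, then
\[
A_{X'}^2-A_X^2=16\nu,\qquad \eps(X')-\eps(X)=C'^2-C^2=2d\nu.
\]
Lemma~\ref{euler}(4) gives $16\nu=8d\nu$, so $\nu=0$.

In (3), write $C=H-F_2+yF$. Then $C^2=4-2H\cdot F_2+4y$ and $N=H+F_2+(c-y)F$, which gives \eqref{k2}.
\end{proof}

\begin{lem}\label{biconic}
Let $X\to\PP^1\times\PP^1$ be a conic bundle, with pencils $F_1$ and $F_2$.
\begin{enumerate}
\item If $A_X\cdot F_1=6$, a link over the base of $|F_1|$ is the inverse of a link as in Proposition~\ref{curve}(3). It ends with a quadric bundle with $L\equiv A_X-F_2\pmod{F_1}$.
\item If $A_X\cdot F_2\in\{2,4\}$, a link over the base of $|F_2|$ ends with a conic bundle $X'\to\PP^1\times\PP^1$ with $A_{X'}=A_X$, and with pencils $\sigma_{F_2,A_X}(F_1)$ and $F_2$.
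\end{enumerate}
\end{lem}

\begin{proof}
The classification of surface links gives both statements modulo the fiber class. In (2), the new pencil is determined by its class modulo $\QQ F_2$, because it has square $0$.
\end{proof}

\section{Gizatullin's problem for quartics without smooth rational curves}\label{S3}

Let $\Gamma_0$ be the connected component of $H_S$ in $\Gamma(S)$. We call a Mori fibered model \emph{reachable} if it is obtained from $(\PP^3,S)$ by a sequence of links. If $S$ is a double quadric, then $4\mid\eps(X)$ for every reachable $X$, by Lemmas~\ref{ell} and~\ref{euler}. So Lemma~\ref{back2} is available for reachable models.

We first lift paths.

\begin{prop}\label{lift}
Every vertex of $\Gamma_0$ is realized by a reachable model.
\end{prop}

\begin{proof}
If there is an edge at $H_S$, it involves a class $D$ with $\disc(H_S,D)\in\mathcal R$. So we may assume \eqref{P}. It suffices to cross an edge from a vertex that is realized by a reachable model. For (M1), in either direction, this is Proposition~\ref{point}. The other moves are symmetric in their two vertices, which we may assume to be distinct.

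\emph{Move} (M2). Let $\iota$ be the involution of the double cover given by $|H|$, so that $\iota D=(D\cdot H)H-D$. As $A'-A\in2\Pic(S)+\ZZ H$ is orthogonal to $H$, it equals $D-\iota D$ for some $D$. Apply Lemma~\ref{conic} to a smooth curve in $|yH-D|$, with $y\gg0$.

\emph{Move} (M3) \emph{with $n=2$}. Proposition~\ref{point}, with $A=2H+F$, leads to a quadric bundle with Picard group $\ZZ H\oplus\ZZ F$. Write $H+H'\equiv2D\pmod F$, and choose a smooth curve $C\equiv2H-D\pmod F$. Then $C\cdot F=4$ and $H'\equiv3H-2C\pmod F$. As $H'\ne H$, the classes $H,F,C$ are independent, so the blowup of $C$ gives a link over $\PP^1$ by Lemma~\ref{exists}. In the notation of Proposition~\ref{curve}, $\sigma H$ and $H'$ agree modulo $\QQ F$ and have the same square, so they are equal. We reach a quadric bundle with $A_{X'}=2H'+F$, and we conclude by Lemma~\ref{back1}.

\emph{Move} (M3) \emph{with $n=3$}. Write $H+H'\equiv3D\pmod F$. Then $D\cdot F=4$, so $t(F)=2$. Proposition~\ref{point}, with $A=H+F$, leads to a del Pezzo fibration of degree $6$. By Lemma~\ref{ell} there is an elliptic class $C\equiv H-D\pmod F$. It satisfies $C\cdot F=2$ and $H'\equiv2H-3C\pmod F$. As before, the blowup of a curve in $|C|$ gives a link, with $\sigma H=H'$ and $A_{X'}=H'+(1+\nu)F$. On the one hand $4\nu=C'^2\ge0$. On the other hand $1+\nu\le1$ by Lemma~\ref{back2}. So $\nu=0$, and the same lemma leads to $\PP^3$, realizing $H'$.

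\emph{Move} (M4). The classes $H,F_1,F_2$ are independent, for otherwise $H=\frac12(H\cdot F_2)F_1+2F_2$ would have square divisible by $8$. Hence all the links below exist, by Lemma~\ref{exists}. Pass to the quadric bundle with $A=2H+F_1$, and blow up an elliptic curve $C\equiv H-F_2\pmod{F_1}$. By \eqref{k2}, we obtain a conic bundle with pencils $F_1,F_2$ whose anticanonical class restricts to the class $N$ of (M4). Put $\sigma=\sigma_{F_2,N}$. Lemma~\ref{biconic}(2) replaces $F_1$ by $\sigma F_1$. Lemma~\ref{biconic}(1) then leads to a quadric bundle $X'$ with $\Pic(X')=\ZZ\sigma H\oplus\ZZ\sigma F_1$ and $A_{X'}=2\sigma H+c\,\sigma F_1$. As $N\cdot F_2=4$, formula \eqref{k2} gives $c\ge1$. By Lemma~\ref{back2}, $c=1$ and we reach $\PP^3$, realizing $\sigma H$.
\end{proof}

Next we show that the Sarkisov program never leaves $\Gamma_0$. We may assume that some link starts from $(\PP^3,S)$, so that \eqref{P} holds. In each of the following two propositions, it suffices to show that the given list is closed under links.

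\begin{prop}[General case]\label{closed1}
Suppose that $S$ is not a double quadric. Then every reachable model is one of the following:
\begin{enumerate}
\item a model realizing a vertex of $\Gamma_0$;
\item a quadric bundle as in Lemma~\ref{back1}, such that the vertex $H$ or $(H,A_X)$ lies in $\Gamma_0$;
\item a del Pezzo fibration of degree $4$, $5$ or $6$, linked over a point to a model as in \textup{(1)}.
\end{enumerate}
\end{prop}

\begin{proof}
From (1), links over a point stay in the list by Proposition~\ref{point}, and links over $\PP^2$ are moves (M2) by Lemma~\ref{conic}.

From (2), the link over a point leads to (1) by Lemma~\ref{back1}. By Proposition~\ref{curve}, a link over $\PP^1$ has $(k,d)=(8,4)$ and ends with $A_{X'}=2\sigma H+F$. By Lemma~\ref{normalize}, $\sigma H\equiv3H-2C\pmod F$. So this link is a move (M3), and it ends in (2).

A model as in (3) has no link over $\PP^1$, by Proposition~\ref{curve}(1). Its unique link over a point leads back to (1).
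\end{proof}

\begin{prop}[Double quadric case]\label{closed2}
Suppose that $S$ is a double quadric. For every reachable model $X$ there is $H\in\Gamma_0$ with $H^2=4$ such that $X$ is one of the following:
\begin{enumerate}
\item $\PP^3$, realizing $H$;
\item a del Pezzo fibration with $\Pic(X)=\ZZ H\oplus\ZZ F$ and $H\cdot F\in\{4,6\}$;
\item a conic bundle over $\PP^1\times\PP^1$, with pencils $F_1,F_2$ such that
\[
H\cdot F_1=4,\qquad A_X\equiv H+F_2\pmod{F_1},\qquad A_X\cdot F_2\le4.
\]
\end{enumerate}
\end{prop}

\begin{proof}
All squares are divisible by $4$. So, by Table~\ref{T2}, a link from (1) ends in (1) or (2).

From (2), links over a point stay in the list by Lemma~\ref{back2}. Consider a link over $\PP^1$, and put $H\cdot F=2n$. If $(k,d)\ne(8,2)$, then Proposition~\ref{curve}(2) shows that $H+L'\in n\Pic(S)+\ZZ F$. By Lemma~\ref{normalize}, $\Pic(X')=\ZZ H'\oplus\ZZ F$ for a class $H'$ joined to $H$ by (M3). If $(k,d)=(8,2)$, the link ends in (3), by \eqref{k2} and the bound $c\le1$ of Lemma~\ref{back2}.

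From (3) there are three kinds of links. By Lemma~\ref{conic}, a link over $\PP^1\times\PP^1$ adds to $A_X$ the class
\[
\iota C-C=(C\cdot F_2)F_1+(C\cdot F_1)F_2-2C,\qquad\text{where }\iota=\sigma_{F_1,F_2}.
\]
This class lies in $2\Pic(S)$ and is orthogonal to $F_1$ and $F_2$. Applying Lemma~\ref{normalize} to $L=A_{X'}-F_2$, we see that $X'$ is again as in (3), with $H$ changed by a move (M3). A link over the base of $|F_1|$ ends in (2), with the same $H$, by Lemma~\ref{biconic}(1).

Finally, a link over the base of $|F_2|$ requires $A_X\cdot F_2\in\{2,4\}$. Put $\tau=\sigma_{F_2,A_X}$. By Lemma~\ref{biconic}(2), the far end satisfies the conditions of (3) for $\tau H$, $\tau F_1$ and $F_2$. It remains to show that $\tau H\in\Gamma_0$. Let $N$ be as in (M4), and put $\sigma=\sigma_{F_2,N}$. The vertex $H$ is joined to $\sigma H$ by (M4) and to $\iota H$ by (M3). So the automorphisms $\sigma$ and $\iota$ of $\Gamma(S)$ preserve $\Gamma_0$. If $A_X\cdot F_2=4$, then $A_X=N$ and $\tau=\sigma$. If $A_X\cdot F_2=2$, then $A_X=N-F_1\equiv\sigma F_1\pmod{F_2}$, and hence $\tau=\sigma\iota\sigma$. In both cases $\tau$ preserves $\Gamma_0$.
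\end{proof}

\begin{proof}[Proof of Proposition~\ref{models}]
Part (1) is the first assertion of Proposition~\ref{point}. By \cite{CK} and Lemma~\ref{stable}, the pair in (2) is a reachable model. So (2) follows from Propositions~\ref{closed1} and~\ref{closed2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $g$ is the restriction of a Cremona transformation. This transformation is volume preserving, and so it is a composition of links. Thus $\PP^3$, with $S$ embedded through $g$, is a reachable model realizing $g^*H_{S'}$. By Propositions~\ref{closed1} and~\ref{closed2}, this vertex lies in $\Gamma_0$.

Conversely, let $g^*H_{S'}\in\Gamma_0$. By Proposition~\ref{lift}, there is a Cremona transformation whose restriction to $S$ is an embedding by the complete linear system $|g^*H_{S'}|$. This embedding differs from $g$ by a linear automorphism of $\PP^3$. Composing with that automorphism gives a Cremona transformation that restricts to $g$.
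\end{proof}

\end{document}
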